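\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bphi}{{\boldsymbol\varphi}}
\newcommand{\bpsi}{{\boldsymbol\psi}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Stress bounds via the Reynolds equation]{Stress bounds for a rigid particle near the boundary in 3D Stokes flow via the Reynolds equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the upper bounds of Li, Xu, and Zhang for the pressure and the first two derivatives of the velocity when a freely suspended rigid particle is close to the boundary of a three-dimensional Stokes flow. A weighted average of the pressure across the gap solves the Reynolds equation with a small remainder, and it can be estimated by the maximum principle. No approximate solutions are constructed. The proof covers all $C^{2,\alpha}$ boundary data and all nondegenerate contacts at once, and it improves the bounds in the exceptional cases of the original theorem.
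\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and Problem Formulation}\label{setup}
A viscous fluid may develop large stresses in the thin layer separating a rigid particle from the wall of its container. Li, Xu, and Zhang \cite[Theorem 1.1]{LXZ} bounded these stresses in dimension three in terms of the distance $\eps$ from the particle to the wall, for boundary data that are constant or monomial near the contact point. They split the solution into seven Dirichlet problems and construct an explicit approximate velocity and pressure for each rigid motion and each type of data. The errors are controlled by an energy iteration, and the motion of the particle is found by Cramer's rule from the asymptotics of a $6\times6$ matrix. The computations are carried out for exactly quadratic walls.

The purpose of this paper is to give a simpler proof. A single a priori estimate for the Dirichlet problem, obtained from a scalar maximum principle, replaces all the approximate solutions and the iteration. Three applications of the energy identity replace the matrix asymptotics. We need no distinction of cases and no symmetry, and we quote only textbook elliptic estimates.

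For two particles in a Stokes flow, stress concentration was analyzed by Ammari, Kang, Kim, and Yu \cite{AKKY} in the case of disks, and by Li and Xu \cite{LX1,LX2} for convex shapes. The method of \cite{LXZ} comes from the latter papers; see \cite{LXZ2} for the planar boundary problem. The Reynolds equation of lubrication theory goes back to \cite{R}, and its derivation as a thin-film limit of the Stokes equations can be found in Bayada and Chambat \cite{BC}. The works closest to ours are those of Hillairet and Kela\"{i} \cite{HK} and of Dong, Li, Teng, and Zhang \cite{DLTZ}. Both solve the Reynolds equation in order to build approximate flows between close bodies. This leads to energy expansions in \cite{HK} and to pointwise derivative bounds for radial profiles in \cite{DLTZ}, where Proposition 1.1 bounds solutions of that equation by powers of the gap width. Here the equation is applied to the true pressure instead.

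Several other ideas are borrowed. Dong, Li, and Yang \cite{DLY} averaged the true solution across the gap in the insulated conductivity problem, and Li and Zhang \cite{LZ} did so for elastic cavities. Lemma \ref{lemrigid} is a variant of the flux argument of Starovoitov \cite{S}. Rescaling by the gap width is used throughout the works on stress concentration cited above. The logarithmic cutoff in Section \ref{secD} is the usual device for planar Liouville theorems, and \eqref{recip} is a form of Lorentz reciprocity.

We now describe the setting. Fix $0<\alpha<1$. Let $D\subset\mathbb R^3$ be a bounded domain and $D_1^0\subset D$ a convex domain, both of class $C^{2,\alpha}$, whose boundaries meet only at the origin. Write $x=(x',x_3)$, and likewise $\bv=(\bv',v_3)$ for vectors. For $|x'|\le2R$, let the facing parts of $\partial D_1^0$ and $\partial D$ be the graphs of $h_1$ and $h$, where $h_1>h$ for $x'\neq0$ and
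\begin{equation}\label{hyp}
h_1(0)=h(0)=0,\qquad \nabla h_1(0)=\nabla h(0)=0,\qquad \nabla^2(h_1-h)(0)>0 .
\end{equation}
For small $\eps>0$, put $D_1=D_1^0+(0',\eps)$, $\Omega=D\setminus\overline{D}_1$, and
\[
\delta(x')=\eps+h_1(x')-h(x'),\qquad
\Omega_r=\{h(x')<x_3<\eps+h_1(x'),\ |x'|<r\}.
\]
The letters $C$ and $c$ denote positive \emph{universal} constants. They depend only on the viscosity $\mu$, on $\alpha$ and $R$, and on the geometry of $D$ and $D_1^0$ (their size, their $C^{2,\alpha}$ character, the Hessian in \eqref{hyp}, and the separation of their boundaries away from the origin). By \eqref{hyp}, for $|x'|\le 2R$,
\begin{equation}\label{geom}
c(\eps+|x'|^2)\le\delta\le C(\eps+|x'|^2),\qquad |\nabla h|+|\nabla h_1|\le C\sqrt\delta .
\end{equation}

Let $e(\bu)=\frac12(\nabla\bu+(\nabla\bu)^{\rm T})$ and $\sigma[\bu,p]=2\mu e(\bu)-p\mathbb I$. Denote by $\nu$ the outer unit normal of $\Omega$, and by $\Psi=\{\xi+\omega\times x:\xi,\omega\in\mathbb R^3\}$ the space of rigid motions. The flow is governed by
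\begin{equation}\label{sto}
\begin{cases}
\mu\Delta\bu=\nabla p,\quad\nabla\cdot\bu=0&\text{in }\Omega,\\
e(\bu)=0&\text{in }D_1,\\
\int_{\partial D_1}\bpsi\cdot\sigma[\bu,p]\nu=0&\text{for all }\bpsi\in\Psi,\\
\bu=\bphi&\text{on }\partial D,
\end{cases}
\end{equation}
where $\bu\in H^1(D;\mathbb R^3)$, $p\in L^2(\Omega)$, and $\int_{\partial D}\bphi\cdot\nu=0$. Every pressure in this paper is normalized to have mean zero on $\Omega\setminus\Omega_R$.

\subsection{Upper Bounds of $|\nabla\bu|$, $|\nabla^2\bu|$, and $|p|$}
We abbreviate $\|\bphi\|=\|\bphi\|_{C^{2,\alpha}(\partial D)}$.

\begin{theorem}\label{main}
In the setting of Section \ref{setup}, let $(\bu,p)$ solve \eqref{sto} with $\bphi\in C^{2,\alpha}(\partial D;\mathbb R^3)$. If $\eps$ is sufficiently small, then
\begin{equation}\label{mainest}
|\nabla\bu|+\sqrt\delta\,|p|+\delta\big(|\nabla^2\bu|+|\nabla p|\big)
\le C\Big(\frac1{|\ln\eps|\,\delta}+\frac1{\sqrt\delta}\Big)\|\bphi\|\quad\text{in }\Omega_R,
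\end{equation}
and
\begin{equation}\label{mainout}
|\nabla\bu|+|\nabla^2\bu|+|p|+|\nabla p|\le C\|\bphi\|\quad\text{in }\Omega\setminus\Omega_R .
\end{equation}
\end{theorem}

In the form used in \cite{LXZ}, the estimate in the neck reads as follows.

\begin{corollary}\label{cor}
Under the same assumptions, we have in $\Omega_R$
\begin{gather*}
|\nabla\bu|\le\frac{C(1+|\ln\eps||x'|)}{|\ln\eps|\,\delta}\|\bphi\|,\qquad
|\nabla^2\bu|+|\nabla p|\le\frac{C(1+|\ln\eps|\sqrt\delta)}{|\ln\eps|\,\delta^2}\|\bphi\|,\\
|p|+|\sigma[\bu,p]|\le\frac{C}{|\ln\eps|\,\eps^{3/2}}\|\bphi\| .
\end{gather*}
\end{corollary}

\begin{remark}
Corollary \ref{cor} and \eqref{mainout} contain every assertion of \cite[Theorem 1.1]{LXZ}. There the boundaries are $C^3$ and $\nabla^2(h_1-h)(0)=2(\kappa_1-\kappa)\mathbb I$, the symbol $\delta$ stands for the comparable quantity $\eps+(\kappa_1-\kappa)|x'|^2$, and the factor $\|\bphi\|$ is left implicit in the neck. The data are assumed to equal $x_i^l{\bf e}_j$ near the origin.

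For some of these data our bounds are stronger. If $\bphi=x_i{\bf e}_3$ near the origin, $i=1,2$, then the derivative bounds in \cite{LXZ} are $C/\delta$ and $C/\delta^2$. If $\bphi=x_i{\bf e}_j$ or $\bphi=x_i^l{\bf e}_3$ near the origin, with $i,j\le2$ and $l\ge1$, then the pressure bound there is $C\eps^{-3/2}$. The separate theorems of \cite{LXZ} on lower bounds and on higher dimensions are not considered here.
\end{remark}

Section \ref{secD} contains the a priori estimate for the Dirichlet problem. We use it in Section \ref{secR} to bound the rigid motion of the particle, and we combine the two results in Section \ref{secP}. Dividing $p$ by $\mu$, we take $\mu=1$ from now on.

\section{Estimates of $(\nabla\bv,q)$ for the Dirichlet problem}\label{secD}

We use the solvability of the Stokes Dirichlet problem for data with zero flux, Korn's inequality in the fixed domain $D$, and the following three classical estimates.

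\smallskip
(S) \emph{Local Schauder estimate} (\cite{ADN}, \cite[Chapter IV]{G}). Let $G$ be a bounded open set, $\Gamma$ a relatively open $C^{2,\alpha}$ portion of $\partial G$ (possibly empty), and $G'\subset G$ an open set with $\overline{G'}\subset G\cup\Gamma$. If $\bv\in H^1(G)$, $\Delta\bv=\nabla q$, and $\nabla\cdot\bv=0$ in $G$, then
\[
\|\bv\|_{C^{2,\alpha}(G')}\le C\big(\|\bv\|_{H^1(G)}+\|\bv\|_{C^{2,\alpha}(\Gamma)}\big).
\]
Here $C$ depends on $\alpha$, $\operatorname{dist}(G',\partial G\setminus\Gamma)$, and the $C^{2,\alpha}$ character of $\Gamma$. (The pressure does not appear on the right because, locally and modulo constants, its $L^2$ norm is bounded by that of $\nabla\bv$.)

\smallskip
(M) \emph{Weak maximum principle} (\cite[Theorem 8.16]{GT}, rescaled). Let $U$ be $C^1$ on a closed disk of radius $\rho$, on which $0<a_0\le a\le\Lambda a_0$. If $\nabla\cdot(a\nabla U)\ge\nabla\cdot\bF$ weakly and $U\le0$ on the boundary, then $U\le C(\Lambda)\rho\,a_0^{-1}\sup|\bF|$.

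\smallskip
(G) \emph{Gradient estimate} (\cite[Theorem 3.9]{GT} and mollification). If $U$ is $C^1$ on a disk of radius $\rho$ and its distributional Laplacian is bounded, then $|\nabla U|\le C(\rho^{-1}\sup|U|+\rho\sup|\Delta U|)$ at the center.

\smallskip
Let $B_r=\{|x'|<r\}$, $\nabla'=(\partial_1,\partial_2)$, and $\nabla^\perp=(-\partial_2,\partial_1)$. The traces of a function $g$ on the top and bottom walls of $\Omega_{2R}$ are denoted by $g^+(x')$ and $g^-(x')$. Define the functions of $x'$
\[
\av g=\int_{h}^{\eps+h_1}g\,dx_3,\qquad
[\bg]=\sum_{\pm}\big(|g_3^\pm|+\sqrt\delta\,|\bg^\pm|\big).
\]
By \eqref{geom}, $|\bg\cdot\nu|\le C[\bg]$ on both walls. Every divergence-free field satisfies the flux identity
\begin{equation}\label{flux}
\nabla\cdot\av{\bv'}=\bv^+\cdot(\nabla h_1,-1)-\bv^-\cdot(\nabla h,-1).
\end{equation}

In this section, $(\bv,q)$ is any solution of $\Delta\bv=\nabla q$, $\nabla\cdot\bv=0$ in $\Omega$, and $A_0,A_1\ge0$ and $A_2>0$ are numbers such that
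\begin{equation}\label{data}
[\bv]\le m:=A_0+A_1\sqrt\delta+A_2\delta\ \text{ in }B_{2R},\qquad
\|\bv\|_{H^1(\Omega)}+\|\bv\|_{C^{2,\alpha}(\partial\Omega)}\le A_2 .
\end{equation}
By (S), $\bv\in C^{2,\alpha}(\overline\Omega)$. Moreover, for $0<r\le R$,
\begin{equation}\label{out}
|\nabla\bv|+|\nabla^2\bv|+|q|+|\nabla q|\le C_rA_2\quad\text{in }\Omega\setminus\Omega_r,
\end{equation}
where $C_r$ denotes a constant that may also depend on $r$. Indeed, outside $\Omega_{r/2}$ the two boundaries are separated uniformly in $\eps$, so (S) applies on balls of a fixed radius. This bounds the derivatives of $\bv$ and $\nabla q=\Delta\bv$. The bound for $q$ follows from its normalization, since any two points of $\Omega\setminus\Omega_r$ are joined in that set by a path of length at most $C_r$.

Introduce a parabolic weight and an averaged pressure by
\[
k=6(x_3-h)(\eps+h_1-x_3),\qquad \tilde q=q+\partial_3v_3,\qquad P=\delta^{-3}\av{k\tilde q},
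\]
and note that $\av k=\delta^3$. Set
\[
N(x')=\max_{h\le x_3\le\eps+h_1}\big(|\nabla\bv|+\delta|\nabla^2\bv|\big).
\]

\begin{lemma}[Reynolds equation]\label{lemRe}
In $B_{2R}$ we have $|q-P|+\delta|\nabla P|\le CN$ and, in the weak sense,
\begin{equation}\label{Re}
\nabla\cdot(\delta^3\nabla P)=f+\nabla\cdot\bF,\quad\text{where}\quad
|f|\le Cm,\quad|\bF|+\delta|\nabla\bF|\le C\delta^{5/2}N .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{geom}, $0\le k\le C\delta^2$, $|\nabla'k|\le C\delta^{3/2}$, and $|\nabla'\nabla'k|\le C\delta$. Since $\nabla q=\Delta\bv$, we have $|\nabla\tilde q|\le CN/\delta$. As $P$ is a mean of $\tilde q$ over a segment of length $\delta$, it follows that $|\tilde q-P|+|q-P|\le CN$. Differentiating $\av{k(\tilde q-P)}=0$ and using $k^\pm=0$, we obtain
\begin{equation}\label{DP}
\delta^3\nabla P=\av{k\nabla'\tilde q}+\av{(\tilde q-P)\nabla'k}.
\end{equation}
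In particular, $\delta|\nabla P|\le CN$.

Let $\eta=\partial_1v_2-\partial_2v_1$. Since $(\partial_1^2+\partial_2^2)\bv'=\nabla'(\nabla'\cdot\bv')+\nabla^\perp\eta$ and $\nabla'\cdot\bv'=-\partial_3v_3$, the first two Stokes equations read
\[
\partial_3^2\bv'=\nabla'\tilde q-\nabla^\perp\eta .
\]
Multiply by $k$ and integrate in $x_3$. Integrating by parts twice on the left and using \eqref{DP} on the right, we get
\begin{equation}\label{darcy}
6\delta(\bv^++\bv^-)'-12\av{\bv'}=\delta^3\nabla P-\bF-\nabla^\perp\av{k\eta},
\end{equation}
where
\[
\bF=\av{(\tilde q-P)\nabla'k-\eta\nabla^\perp k}.
\]
The last term of \eqref{darcy} is divergence free. Hence the equation in \eqref{Re} holds with $f$ equal to the divergence of the left side of \eqref{darcy}. By \eqref{flux} and \eqref{data}, $|f|\le C([\bv]+A_2\delta)\le Cm$. Finally, the integrand of $\bF$ is bounded by $C\delta^{3/2}N$, and its $x'$-gradient by $C\delta^{1/2}N$. Leibniz's rule now gives the bounds for $\bF$.
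\end{proof}

\begin{prop}\label{propD}
Assume \eqref{data}, and let $\eps$ be smaller than a universal constant. Then
\begin{equation}\label{est}
|\nabla\bv|+\sqrt\delta\,|q|+\delta\big(|\nabla^2\bv|+|\nabla q|\big)\le Cm\,\delta^{-3/2}\quad\text{in }\Omega_{R}.
\end{equation}
Consequently, for every continuous vector field $\bg$ on $\partial\Omega$,
\begin{equation}\label{trac}
\Big|\int_{\partial\Omega}\bg\cdot\sigma[\bv,q]\nu\Big|\le C\int_{B_R}\frac{m\,[\bg]}{\delta^2}\,dx'+CA_2\max_{\partial\Omega}|\bg| .
\end{equation}
\end{prop}

\begin{proof}
Put $M=m\delta^{-3/2}$, and consider the finite numbers
\[
X=\max_{\overline B_{2R}}\frac NM,\qquad
Y=\max_{\overline B_{2R}}\frac{\sqrt\delta\,|P|}M,\qquad
Z=\max_{\overline B_{2R}}\frac{\delta|\nabla P|}M .
\]
We shall prove that, for all small $r>0$ and all $\eps\le r^2$,
\begin{equation}\label{three}
Y\le CrX+C_r,\qquad Z\le C\sqrt r\,X+C_r,\qquad X\le CZ+C_r,
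\end{equation}
with $C$ independent of $r$. Fixing a small universal $r$ then gives $X+Y\le C$. This implies \eqref{est}, because $|q|\le|P|+CN$ and $\nabla q=\Delta\bv$. Estimate \eqref{trac} follows from \eqref{est}, \eqref{out}, and $|\bg\cdot\sigma\nu|\le 2|\nabla\bv||\bg|+|q||\bg\cdot\nu|$.

By \eqref{out} and Lemma \ref{lemRe}, the three quotients are at most $C_r$ where $|x'|\ge r$. It remains to estimate them at a point $z'\in B_r$. Let $\delta_0,m_0,M_0$ be the values of $\delta,m,M$ at $z'$, so that $\sqrt{\delta_0}\le Cr$. By \eqref{geom}, $\sqrt\delta$ is uniformly Lipschitz. Hence there is a universal $\theta>0$ such that the disk
\[
\mathcal B=\{|x'-z'|\le\rho\},\qquad\rho=\theta\sqrt{\delta_0},
\]
lies in $B_{2R}\cap B_{Cr}$, and $\delta/\delta_0$ and $m/m_0$ take values in $[\frac12,2]$ on it.

\smallskip
{\bf Step 1. Estimate of $Y$.} For small $r$, \eqref{hyp} gives $\Delta\delta\ge c$ on $\mathcal B$. Thus, for $1\le s\le2$,
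\[
\nabla\cdot(\delta^3\nabla\delta^{-s})=-s\delta^{2-s}\Delta\delta-s(2-s)\delta^{1-s}|\nabla\delta|^2\le-c\,\delta^{2-s}.
\]
The barrier $b=m\delta^{-2}=M/\sqrt\delta$ therefore satisfies $\nabla\cdot(\delta^3\nabla b)\le-cm$ on $\mathcal B$.

We may assume that the maximum $Y$ is attained at $z'$ and, after changing the sign of $(\bv,q)$ if necessary, that $P(z')=Yb(z')$. For $\tau>0$, let
\[
U=P-Yb+\tau Ym_0\delta_0^{-3}\big(\rho^2-|x'-z'|^2\big).
\]
Then $U\le0$ on $\partial\mathcal B$. Since $|\nabla\cdot(\delta^3\nabla|x'-z'|^2)|\le C\delta_0^3$ on $\mathcal B$, equation \eqref{Re} yields
\[
\nabla\cdot(\delta^3\nabla U)\ge\nabla\cdot\bF+\big((c-C\tau)Y-C\big)m_0 .
\]
Fix $\tau=c/(2C)$. Either $Y\le2C/c$, and we are done, or the last term is nonnegative. In the second case we apply (M), with $|\bF|\le CX\delta_0m_0$, and find
\[
\tau Ym_0\delta_0^{-3}\rho^2=U(z')\le C\rho\,\delta_0^{-3}X\delta_0m_0 .
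\]
Hence $Y\le C\sqrt{\delta_0}\,X\le CrX$.

\smallskip
{\bf Step 2. Estimate of $Z$.} By Lemma \ref{lemRe},
\[
\delta^3|\Delta P|=|f+\nabla\cdot\bF-3\delta^2\nabla\delta\cdot\nabla P|\le C(1+X)m .
\]
For $r\le\theta^2$, apply (G) on the disk of radius $\sqrt{r\delta_0}$ centered at $z'$. Together with Step 1, this gives
\[
\frac{\delta_0|\nabla P(z')|}{M_0}\le C\Big(\frac Y{\sqrt r}+\sqrt r\,(1+X)\Big)\le C\sqrt r\,X+C_r .
\]

\smallskip
{\bf Step 3. Estimate of $X$.} Let $T\ge3$ be a number to be fixed below, and let $r$ be so small that $T\delta_0\le\rho$. Until $T$ is fixed, $C$ is independent of $T$. Rescale by
\[
x=(z',h(z'))+\delta_0y,\qquad \bV(y)=\frac{\bv(x)}{\delta_0M_0},\qquad\Pi(y)=\frac{q(x)-P(z')}{M_0},
\]
and let $G_t$ be the part of the rescaled neck where $|y'|<t$. The layer $G_T$ has thickness between $\frac12$ and $2$, and its walls are uniformly $C^{2,\alpha}$ graphs. The $C^{2,\alpha}$ norm of $\bV$ on the walls is at most $C$, because $|\bv^\pm|\le\delta M$ and $A_2\le CM_0$. The matrix $S=\nabla\bV-\Pi\,\mathbb I$ is divergence free. Since $|q-P|\le CN$ and $|\nabla P|\le ZM/\delta$, it satisfies
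\[
|S|\le CH\quad\text{in }G_T,\qquad H:=X+TZ .
\]

Let $\zeta=\min\{1,\,1-\ln|y'|/\ln T\}$ and $I=\|\zeta\nabla\bV\|_{L^2(G_T)}$. Then $\|\nabla\zeta\|_{L^2(G_T)}\le C/\sqrt{\ln T}$. Integration along vertical segments gives
\[
\|\zeta\bV\|_{L^2(G_T)}\le C(T+I),\qquad\|\bV\|_{H^1(G_1)}\le C(1+I).
\]
Multiply $\nabla\cdot S=0$ by $\zeta^2\bV$ and integrate over $G_T$. Since $\nabla\cdot\bV=0$ and the walls have area at most $CT^2$, we obtain
\[
I^2\le CHT^2+CH\int_{G_T}|\zeta\bV||\nabla\zeta|\le CHT^2+\frac{CH(T+I)}{\sqrt{\ln T}} .
\]
By Young's inequality, $I\le CH/\sqrt{\ln T}+CT^3$. On the other hand, (S) on $G_1$ gives $N(z')/M_0\le C(1+I)$. Taking the supremum over $z'$, we arrive at
\[
X\le\frac{C(X+TZ)}{\sqrt{\ln T}}+CT^3+C_r .
\]
Fix a universal $T$ with $C/\sqrt{\ln T}\le\frac12$. This proves the last inequality in \eqref{three}, and with it the proposition.
\end{proof}

\section{Estimates of the rigid motion}\label{secR}

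By linearity, assume that $\|\bphi\|=1$. Subtract from $\bu$ and $\bphi$ the rigid motion
\[
\bphi(0)+\big(\partial_2\varphi_3^-(0),-\partial_1\varphi_3^-(0),0\big)\times x ,
\]
whose third component is the first-order Taylor polynomial of $\varphi_3^-$. This preserves \eqref{sto}, leaves $p$ unchanged, and changes $\nabla\bu$ by a bounded constant matrix. It is therefore enough to prove Theorem \ref{main}, with $1$ in place of the factor $\|\bphi\|$, when
\begin{equation}\label{norm}
\|\bphi\|\le C,\qquad|\varphi_3^-|+\sqrt\delta\,|\bphi^-|\le C\delta\quad\text{in }B_{2R}.
\end{equation}

Put $L=|\ln\eps|$. For a rigid motion $\bpsi=\xi+\omega\times x$, define
\[
a_0=|\xi_3|,\qquad a_1=|\xi'|+|\omega'|,\qquad a_2=|\omega_3| .
\]
These numbers measure the normal translation, the sliding and rolling, and the spin. Since $\psi_3=\xi_3+\omega_1x_2-\omega_2x_1$, and $|x|\le C\sqrt\delta$ in the neck,
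\begin{equation}\label{size}
|\psi_3^+|+\sqrt\delta\,|\bpsi^+|\le C\big(a_0+a_1\sqrt\delta+a_2\delta\big).
\end{equation}

\begin{prop}\label{propR}
Let $(\bu,p)$ solve \eqref{sto}, and assume \eqref{norm}. For small $\eps$, we have $\|\bu\|_{H^1(D)}\le C$, and the rigid motion $\bu|_{D_1}$ satisfies
\[
a_0\le C\sqrt\eps/L,\qquad a_1\le C/L,\qquad a_2\le C .
\]
\end{prop}

We begin with the weaker bounds that follow from finite energy alone.

\begin{lemma}\label{lemrigid}
Let $\bw\in H^1(D)\cap C^1(\overline\Omega)$ be divergence free and equal to $\xi+\omega\times x$ in $D_1$. Suppose that $\|\bw\|_{H^1(D)}\le K$ and $|w_3^-|+\sqrt\delta\,|\bw^-|\le K\delta$ in $B_{2R}$. Then, for small $\eps$,
\[
a_0\le CK\sqrt\eps,\qquad a_1\le CK/\sqrt L,\qquad a_2\le CK .
\]
\end{lemma}

\begin{proof}
First, $|\xi|+|\omega|\le C\|\bw\|_{H^1(D_1)}\le CK$. Let $g=K+\av{|\partial_3\bw|^2}^{1/2}$. Then $\|g\|_{L^2(B_{2R})}\le CK$, and integration from the bottom wall gives $|\bw|\le\sqrt\delta\,g$ in $\overline\Omega_{2R}$. Using $\xi=\bw^+-\omega\times x$ on the top wall, and \eqref{flux}, we deduce that
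\begin{gather}
|\xi|\le C\sqrt\delta\,g,\qquad|\av{\bw'}|\le\delta^{3/2}g,\label{w1}\\
\big|\xi_3+\omega_1x_2-\omega_2x_1+\nabla\cdot\av{\bw'}\big|\le C\delta g .\label{w2}
\end{gather}

Let $\sqrt\eps\le t\le R$, so that $\delta\le Ct^2$ on the annulus $\mathcal A_t=B_{2t}\setminus\overline B_t$. Fix a radial function $0\le\chi\in C_c^\infty(\{1<|x'|<2\})$ with integral one, and let $\chi_t=t^{-2}\chi(x'/t)$. Test the first inequality of \eqref{w1} with $\chi_t$. Test \eqref{w2} with $\chi_t/t$, $x_1\chi_t/t^2$, and $x_2\chi_t/t^2$, integrating the divergence by parts. Since $1,x_1,x_2$ are orthogonal with respect to the weight $\chi_t$, the result is
\[
\frac{a_0}t+a_1\le\frac Ct\int_{\mathcal A_t}g\,dx'\le C\|g\|_{L^2(\mathcal A_t)} .
\]
The choice $t=\sqrt\eps$ bounds $a_0$. The radii $t=2^j\sqrt\eps\le R$, $j\ge0$, give at least $cL$ disjoint annuli, and summing the squares yields $La_1^2\le CK^2$.
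\end{proof}

\begin{proof}[Proof of Proposition \ref{propR}]
Write $\bu=\xi+\omega\times x$ in $D_1$; the numbers $a_j$ refer to this motion throughout. By \eqref{geom},
\begin{equation}\label{int}
\int_{B_R}\delta^{-1/2}\le C,\qquad\int_{B_R}\delta^{-1}\le CL,\qquad\int_{B_R}\delta^{-3/2}\le C\eps^{-1/2}.
\end{equation}

{\bf Step 1. Estimates of the energy and of $a_2$.} Let $K=1+\|\bu\|_{H^1(D)}$. By Lemma \ref{lemrigid}, \eqref{norm}, \eqref{size}, and $\eps\le\delta$, the field $\bu$ satisfies \eqref{data} with $m=CK(\sqrt\delta+\delta)$. Integrate by parts, use the third line of \eqref{sto}, and apply \eqref{trac} with $\bg=\bphi$ on $\partial D$ and $\bg=0$ on $\partial D_1$. Since $[\bg]\le C\delta$, we get
\[
2\int_D|e(\bu)|^2=\int_{\partial D}\bphi\cdot\sigma[\bu,p]\nu\le CK .
\]
Korn's inequality, $\|\bu\|_{H^1(D)}\le C(\|e(\bu)\|_{L^2(D)}+\|\bphi\|)$, now gives $K^2\le CK$. Thus $K\le C$, and $a_0+a_1+a_2\le C$.

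\smallskip
{\bf Step 2. Estimate of $a_1$.} Given $\bpsi\in\Psi$, let $(\bw,\pi)$ solve the Stokes equations in $\Omega$ with $\bw=\bpsi$ on $\partial D_1$ and $\bw=0$ on $\partial D$. Extend $\bw$ by $\bpsi$ to $D_1$, and put $E=\|\bw\|_{H^1(D)}$. Korn's inequality and the third line of \eqref{sto} give
\begin{equation}\label{recip}
cE^2\le2\int_\Omega|e(\bw)|^2=\int_{\partial\Omega}\bw\cdot\sigma[\bw,\pi]\nu
=-\int_{\partial\Omega}\bw\cdot\sigma[\bu-\bw,p-\pi]\nu .
\end{equation}

Choose $\bpsi=\xi+(\omega',0)\times x$. Lemma \ref{lemrigid}, applied to $\bw$, gives $a_0\le CE\sqrt\eps$ and $a_1\le CE/\sqrt L$. On $\partial D_1$ the field $\bu-\bw$ is a pure spin, so it satisfies \eqref{data} with $m=C(1+E)\delta$. Also, $[\bw]\le C(a_0+a_1\sqrt\delta)$. By \eqref{recip}, \eqref{trac}, and \eqref{int},
\[
E^2\le C(1+E)(a_0L+a_1)\le C(1+E)E/\sqrt L .
\]
For small $\eps$, this forces $E\le C/\sqrt L$. Hence $a_1\le C/L$.

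\smallskip
{\bf Step 3. Estimate of $a_0$.} Now choose $\bpsi=\xi_3{\bf e}_3$, and let $\bw$ and $E$ correspond to this choice. Then $[\bw]\le Ca_0$, and $a_0\le CE\sqrt\eps$ by Lemma \ref{lemrigid}. By Step 2, $\bu-\bw$ satisfies \eqref{data} with $m=C\sqrt\delta/L+C(1+E)\delta$. As before,
\[
E^2\le Ca_0\Big(\frac1{L\sqrt\eps}+(1+E)L\Big)\le C(1+E)E/L .
\]
Hence $E\le C/L$ and $a_0\le C\sqrt\eps/L$.
\end{proof}

\section{Proof of the upper bounds}\label{secP}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume \eqref{norm}. By Proposition \ref{propR}, \eqref{size}, and $\eps\le\delta$, the solution $\bu$ satisfies \eqref{data} with $A_0=0$, $A_1=C/L$, and $A_2=C$. Then \eqref{est} is \eqref{mainest}, and \eqref{out} with $r=R$ is \eqref{mainout}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The bound for $\nabla\bu$ follows from \eqref{mainest} and
\[
\sqrt\delta\le C(\sqrt\eps+|x'|)\le C(L^{-1}+|x'|).
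\]
Dividing \eqref{mainest} by $\delta$ gives the bound for $\nabla^2\bu$ and $\nabla p$. Finally, since $\eps\le\delta\le C$,
\[
|p|+|\sigma[\bu,p]|\le C\Big(\frac1{L\delta^{3/2}}+\frac1\delta\Big)\|\bphi\|\le\frac C{L\eps^{3/2}}\|\bphi\| .\qedhere
\]
\end{proof}

\end{document}
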